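\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rk}

\title{Multiple point formulas from the trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Marangell and Rim\'anyi proved that for $k\leq 6$ the residue polynomial
of $(k+1)$-tuple points of maps $M^m\to N^{m+\ell}$ is $(-1)^kk!$ times
the Thom polynomial of the singularity $A_k$ in relative dimension
$\ell-1$. The case $k=3$ is their general quadruple point formula. We
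give a short proof that covers all $k\leq 6$ and all $\ell\geq 1$ at
once. The two polynomials are integrals of Euler classes over two
subvarieties of a Hilbert scheme, and the trace cuts out one subvariety
from the other. The proof uses no classification of singularities, no
interpolation, and no localization.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Consider a sufficiently generic proper holomorphic map
$f:M^m\to N^{m+\ell}$ with $\ell\geq 1$, and the locus of those $x\in M$
whose fiber $f^{-1}(f(x))$ consists of $k+1$ simple points. According to
Kazarian \cite{kaz}, the cohomology class of this locus is a sum of terms
involving lower multiple point classes, and of one more term
$R_{A_0^{k+1}}(\ell)$. This last term, the residue polynomial, depends
only on the Chern classes of $f$. For double points it is $-c_\ell$. Now
$c_\ell$ is also the Thom polynomial of the singularity $A_1$ for maps
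whose target has one dimension less. The main theorem of Marangell and
Rim\'anyi \cite[Thm.~5.1]{mr} says that this pattern continues:
\begin{equation}\label{goal}
R_{A_0^{k+1}}(\ell)=(-1)^k\,k!\,R_{A_k}(\ell-1)\qquad\text{for }k\leq 6.
\end{equation}
The Thom polynomials on the right are calculated in \cite{bsz}, so
(\ref{goal}) gives explicit formulas for up to seven points.

The proof in \cite{mr} is by interpolation: the two sides are compared on
every singularity up to the relevant codimension. It rests on the
classification of these singularities (several dozen of them by the end
of the range, cf.~\cite[\S2]{kr}), on their symmetry groups, on the
non-vanishing of an equivariant Euler class for each of them, and on a
theorem saying that such comparisons suffice. The case $k=3$ is written
out there, and the higher cases are outlined. The preprint \cite{bszmult}
of B\'erczi and Szenes, which addresses all $k$, works on Hilbert
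schemes, as Kleiman \cite{kleiman} did for maps of corank one. Its tools
are a sieve on nested Hilbert schemes, equivariant localization, and two
vanishing theorems for iterated residues.

In this paper we deduce (\ref{goal}) from an elementary fact: a finite
scheme is concentrated at its point $x$ if and only if every function
vanishing at $x$ has trace zero. We write both sides of (\ref{goal}) as
integrals of Euler classes, the left one over the closure $W$ of the
reduced subschemes of a manifold, the right one over the closure $C$ of
the curvilinear subschemes concentrated at a point. Raising the relative
dimension by one multiplies the integrand by one more Euler class, and
the trace shows that this class is $(-1)^k[C]$ on $W$. The assumption
$k\leq 6$ enters only through a dimension count, which we prove. From
singularity theory we take only the definitions of the two polynomials
and Mather's criterion for stability.

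Several of the ingredients have appeared before. The closest work is
\cite{bszmult}, which already passes from the first of these varieties to
the second by means of a section vanishing on the punctual locus. Haiman
\cite{haiman} used the trace to cut out the punctual Hilbert scheme of
the plane, and on surfaces the resulting Chern class identity is
essentially a case of Lehn's formula \cite{lehn}. Counting sections by
Euler classes on Hilbert schemes is a standard device, see
\cite{gottsche}, \cite{ohmoto}, and Lemma~\ref{thom} is Damon's
construction \cite{damon}, \cite[\S4]{fr}. The statement of the dimension
count, Lemma~\ref{count}, is known from Mazzola's work \cite{mazzola},
see also \cite{jk}; we give a direct proof by Jordan types, a tool
familiar from commuting nilpotent matrices \cite{baranovsky}. The
shortcut that connects these ingredients is Lemma~\ref{residue}. It
isolates the residue polynomial without any sieve, using a map on which
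all the other terms of Kazarian's formula vanish.

\section{Multiple points and residue polynomials}\label{defs}

We work over $\C$, and cohomology has rational coefficients. The Euler
class of a bundle is denoted by $e$. If $R$ is a polynomial in
$c_1,c_2,\ldots$, where $\deg c_j=j$, then $R[\nu]$ denotes its value on
the Chern classes of the virtual bundle $\nu$.

\subsection{Singularities and admissible maps}\label{admis}
A map $f:M^m\to N^{m+\ell}$ has relative dimension $\ell$ and virtual
normal bundle $\nu(f)=f^*TN-TM$. It has singularity $A_k$ at $x$ if the
local ring at $x$ of the scheme-theoretic fiber through $x$ is
$\C[t]/(t^{k+1})$.

Multiple point formulas hold for \emph{admissible} maps, that is, proper
maps transversal to all multisingularity classes. We only need the
following sufficient condition, due to Mather \cite{mather4},
\cite{mather5}. Let $f$ be a finite morphism of smooth varieties, and
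suppose that for every $y\in N$, with scheme-theoretic fiber $Z$,
\begin{equation}\label{stable}
\text{the natural map}\quad T_yN\to H^0\big(\coker(df)|_Z\big)
\quad\text{is surjective.}
\end{equation}
Then all multigerms of $f$ are stable, and so $f$ is admissible.

\subsection{Residue polynomials of multiple points}
Let $M_r\subset M$ be the set of points whose fiber consists of $r$
points of type $A_0$, and put $m_r=(r-1)!\,[\overline{M_r}]$ and
$n_r=r!\,[\overline{f(M_r)}]$. The next theorem defines the left hand
side of (\ref{goal}).

\begin{theorem}[Kazarian \cite{kaz}, see also \cite{ohmoto}]
Let $\ell\geq1$. There are unique polynomials $R_{A_0^{k+1}}(\ell)$,
homogeneous of degree $k\ell$, such that every admissible map of relative
dimension $\ell$ satisfies
\begin{equation}\label{kazarian}
m_{k+1}=R_{A_0^{k+1}}(\ell)[\nu(f)]+
\sum_{j=1}^{k}\binom{k}{j}R_{A_0^{k+1-j}}(\ell)[\nu(f)]\cdot f^*n_j .
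\end{equation}
\end{theorem}

Here $M$ and $N$ need not be compact. The proof in \cite{mr} also applies
the formula to non-compact manifolds, namely to the Borel constructions
of stable germs.

\subsection{Thom polynomials}\label{tp}
For $\ell\geq0$ the Thom polynomial $R_{A_k}(\ell)$ is the equivariant
class of the closure of the set of $A_k$ jets among the $(k+1)$-jets
$(\C^m,0)\to(\C^{m+\ell},0)$, written in the Chern classes of
$\C^{m+\ell}-\C^m$, see \cite[\S\S2--3]{fr}. It is homogeneous of degree
$k(\ell+1)$. The group acting is the contact group, which is homotopy
equivalent to $GL_m\times GL_{m+\ell}$.

Let $E$ be a bundle of rank $m+\ell$ on a smooth variety $X^m$, and let
$J(E)$ be the bundle of jets of sections with fiber
$\mm_xE/\mm_x^{k+2}E$. The structure group of $J(E)$ is the contact
group. Hence the closure of the set of $A_k$ jets in $J(E)$ represents
$R_{A_k}(\ell)[E-TX]$ in $H^*(J(E))=H^*(X)$.

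\section{Calculation of residue polynomials on the Hilbert scheme}

\subsection{Pointed subschemes}\label{hilb}
Let $X^m$ be a smooth connected projective variety, let $k\geq 1$, and
let
\[
H=\{(x,Z)\in X\times\Hilb^{k+1}(X)\ |\ x\in Z\},\qquad \pi(x,Z)=x.
\]
Let $W\subset H$ be the closure of the set of pairs with $Z$ reduced, and
$C\subset H$ the closure of the set of pairs with
$\OO_Z\cong\C[t]/(t^{k+1})$. We call $Z$ \emph{curvilinear} in the latter
case. Both $W$ and $C$ are irreducible.

At a curvilinear pair choose local coordinates
$(t,y)\in\C\times\C^{m-1}$ on $X$ such that $t$ generates $\OO_Z$. It
then generates $\OO_Z$ for the nearby pairs $(x,Z)$ too. With $u=t-t(x)$,
these pairs are given by the equations
\begin{equation}\label{chart}
u^{k+1}+a_1u^k+\ldots+a_ku=0,\qquad y=y(x)+b_1u+\ldots+b_ku^k,
\end{equation}
and $x\in X$, $a_j\in\C$, $b_j\in\C^{m-1}$ are local coordinates on $H$.
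A general $a$ gives a reduced $Z$, so in this chart $W=H$ and
$C=\{a=0\}$. In particular $C\subset W$, and
\[
\dim W=(k+1)m,\qquad \dim C=m+k(m-1)=\dim W-k.
\]

For a vector bundle $E$ on $X$, let $\wt E$ be the bundle on $H$ whose
fiber at $(x,Z)$ is the space of sections of $E|_Z$ that vanish at $x$.
It has rank $k\cdot\rk E$, and the functor $E\mapsto\wt E$ is exact. For
a subvariety $Y\subset H$ and a class $\gamma\in H^*(H)$ we write
$\int_Y\gamma\in H^*(X)$ for the Poincar\'e dual of
$\pi_*(\gamma\cap[Y])$.

Suppose that $K$ is a vector bundle on $X$, and that a surjection
$\pi^*K\to\wt E$ is given over $Y$. Let $K_Y$ be the total space of its
kernel, and $q:K_Y\to K$ the natural proper map. Then
\begin{equation}\label{incidence}
q_*[K_Y]=\int_Ye(\wt E)\qquad\text{in }H^*(K)=H^*(X).
\end{equation}
Indeed, a subbundle represents the Euler class of the quotient bundle,
and proper push-forward commutes with pull-back along $K\to X$.

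\subsection{A dimension count}

\begin{lemma}\label{count}
Let $1\leq k\leq6$. The non-curvilinear ideals
$I\subset\C[[x_1,\ldots,x_m]]$ of colength $k+1$ form a family of
dimension less than $k(m-1)$.
\end{lemma}

\begin{proof}
Let $\nn$ be the maximal ideal of the quotient by $I$, and let
$h_j=\dim\nn^j/\nn^{j+1}$. Then $\sum_{j\geq1}h_j=k$ and $h_1\geq2$. We
may fix the sequence $h=(h_1,\ldots,h_s)$, where $h_s$ is the last
nonzero term. Since dimension is local, we may also impose any open
condition that each $I$ satisfies after a linear change of coordinates.

\smallskip
\emph{The case $h_2\geq3$.} Here $h$ is $(2,3)$, $(2,3,1)$, or $(3,3)$.
Assume that $x_1,\ldots,x_{h_1}$ generate the quotient. Then $I$ is
determined by $I\cap\C[[x_1,\ldots,x_{h_1}]]$ and by the images of the
other variables, which depend on $k(m-h_1)$ parameters. The intersection
lies between two consecutive powers of the maximal ideal. In the three
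cases it is, respectively, unique, given by a $3$-dimensional space of
binary cubics, and given by a $3$-dimensional space of ternary quadrics.
So it depends on $0$, $3$, $9$ parameters, which is less than
$k(h_1-1)=5$, $6$, $12$.

\smallskip
\emph{The case $h_2\leq2$.} The image of the squaring map
$\nn/\nn^2\to\nn^2/\nn^3$ is an irreducible cone that spans a space of
dimension at most $2$, so it is dense. Therefore the differential at a
general point $t$, which is multiplication by $2t$, is surjective, and
Nakayama's lemma gives $t\nn=\nn^2$. A general $t$ also has $t^s\neq0$,
because the $s$th powers span $\nn^s$. Assume that $t=x_1$ has both
properties. Then $\nn^j=t^{j-1}\nn$, and so
$2\geq h_2\geq h_3\geq\ldots$.

Say that a finite dimensional nilpotent $\C[t]$-module has type $(p_j)$
if it has $p_j$ Jordan blocks of size at least $j$. Take $\Hom$ and $S^2$
over $\C[t]$. If $P$ and $Q$ have types $(p_j)$ and $(q_j)$, then
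decomposing them into blocks shows that
\[
\dim\Hom(P,Q)=\sum_j p_jq_j,\qquad
S^2P\text{ has type }\Big(\tbinom{p_j+1}{2}\Big).
\]
The modules $\nn$ and $t\nn$ have types $(h_j)$ and $(h_{j+1})$. The
element $t\in\nn$ generates a block of maximal size, which is therefore a
direct summand. So there is a module isomorphism
\[
\phi:\nn_0=\langle t,\ldots,t^s\rangle\oplus P\longrightarrow\nn,
\qquad\phi(t)=t,
\]
where $P$ is a fixed module of type $(h_j-1)$. For a given $I$ these
isomorphisms form an open subset of $\Hom(P,\nn)$, of dimension
$\sum h_j(h_j-1)$.

The pair $(I,\phi)$ is determined by the $m-1$ elements
$\phi^{-1}(x_2),\ldots,\phi^{-1}(x_m)$ and by the multiplication
transported to $\nn_0$. Indeed, these data give the surjection
$\C[[x_1,\ldots,x_m]]\to\C\oplus\nn_0$ that has kernel $I$ and induces
$\phi^{-1}$. Products with powers of $t$ are prescribed by the module
structure, so the multiplication is determined by an element of
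$\Hom(S^2P,t\nn_0)$. Thus the dimension of our family is at most
\[
k(m-1)+\sum_j\binom{h_j}{2}h_{j+1}-\sum_jh_j(h_j-1)
=k(m-1)+\sum_j\binom{h_j}{2}(h_{j+1}-2).
\]
No term of the last sum is positive, and the largest $j$ with $h_j\geq2$
gives a negative term.
\end{proof}

By the lemma and the formula for $\dim C$, the connected subschemes of
$X$ of length $r\leq7$ depend on at most $rm-(r-1)$ parameters. Summing
over connected components, we obtain for $k\leq6$ that
\begin{equation}\label{nonreduced}
\dim\{Z\in\Hilb^{k+1}(X)\ |\ Z\text{ is not reduced}\}<(k+1)m.
\end{equation}

\subsection{The Thom polynomial of $A_k$}

\begin{lemma}\label{thom}
Let $\ell\geq0$. Every vector bundle $E$ of rank $m+\ell$ on $X$
satisfies
\[
R_{A_k}(\ell)[E-TX]=\int_Ce(\wt E).
\]
\end{lemma}

\begin{proof}
For $(x,Z)\in C$ the ideal of $Z$ contains $\mm_x^{k+1}$, so restriction
of jets to $Z$ is a surjection $\pi^*J(E)\to\wt E$ over $C$. The ideal of
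a curvilinear $Z$ has $m\leq\rk E$ generators. Hence a general jet
vanishing on $Z$ generates this ideal; it is then an $A_k$ jet, and it
determines $Z$. Every $A_k$ jet arises in this way. Thus $J(E)_C$ maps
birationally onto the closure of the set of $A_k$ jets, and the lemma
follows from (\ref{incidence}) and Section~\ref{tp}.
\end{proof}

\subsection{The residue polynomial of $A_0^{k+1}$}

\begin{lemma}\label{residue}
Let $\ell\geq1$ and $k\leq6$. Every vector bundle $E$ of rank $m+\ell$ on
$X$ satisfies
\[
R_{A_0^{k+1}}(\ell)[E-TX]=k!\int_We(\wt E).
\]
\end{lemma}

\begin{proof}
Let $L$ be a very ample line bundle, and replace $E$ by $E\otimes L^r$,
$r\geq0$. Both sides are then polynomials in $r$. To see this on the
right, recall that $L-1$ is nilpotent in the Grothendieck ring of $X$, so
the sum $E\otimes L^r=\sum_j\binom{r}{j}E(L-1)^j$ has a bounded number of
terms, and apply the additive map $E\mapsto\operatorname{ch}(\wt E)$. It
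is therefore enough to treat large $r$. So we may assume that the space
$V=H^0(X,E)$ surjects onto $H^0(E|_Z)$ for every subscheme $Z$ of length
at most $k+2$.

Consider the vector bundle
\[
K=\{(x,\sigma)\in X\times V\ |\ \sigma(x)=0\}
\]
over $X$. The projection $K\to V$ is proper, has relative dimension
$\ell$, and its fiber over $\sigma$ is the zero scheme $Z(\sigma)$. Let
$N\subset V$ consist of the sections that vanish on no subscheme of
length $k+2$, and on no non-reduced subscheme of length $k+1$. This set
is open, as Hilbert schemes are projective. For $\sigma\in N$, either
$Z(\sigma)$ has length at most $k$, or it consists of $k+1$ reduced
points. Let $f:M\to N$ be the restriction of $K\to V$ over $N$. It is a
finite map, and we will apply (\ref{kazarian}) to it.

\smallskip
\emph{The map $f$ is admissible.} On $M$ we have the exact sequence
\[
0\to TM\to TX\oplus V\to E\to0,
\]
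where $V\to E$ is evaluation. It shows that $\nu(f)=E-TX$, and that
$\coker(df)=\coker(TX\to E)$ is a quotient of $E$. Since $V$ surjects
onto $H^0(E|_{Z(\sigma)})$ for $\sigma\in N$, condition (\ref{stable})
holds.

\smallskip
\emph{The claimed identity holds on $M$.} The classes $n_j$ are
represented by subvarieties of $N$ of positive codimension. Taking
closures, we see that they are restricted from the vector space $V$, so
they vanish. Hence (\ref{kazarian}) reads
\[
m_{k+1}=R_{A_0^{k+1}}(\ell)[E-TX]\qquad\text{in }H^*(M).
\]
On the other hand, restriction of sections is a surjection
$\pi^*K\to\wt E$, whose kernel $K_W$ consists of the triples
$(x,Z,\sigma)$ with $(x,Z)\in W$ and $Z\subset Z(\sigma)$. For
$\sigma\in N$ this inclusion means that $Z=Z(\sigma)$ consists of $k+1$
reduced points. So the part of $K_W$ over $M$ maps bijectively onto
$M_{k+1}$. By (\ref{incidence}), the class $m_{k+1}$ is the restriction
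of $k!\int_We(\wt E)$ to $M$.

\smallskip
\emph{Nothing is lost by restricting to $M$.} Let $v=\dim V$, so that
$\dim K=v-\ell$. Vanishing on a given subscheme of length $j\leq k+2$
imposes $j(m+\ell)$ conditions on $\sigma$. Hence the pairs
$(x,\sigma)\in K$ for which $\sigma$ has at least $k+2$ distinct zeros
form a set of dimension at most $v-(k+2)\ell$. For every other pair in
$K\setminus M$ the scheme $Z(\sigma)$ is finite and contains a
non-reduced subscheme of length $k+1$. By (\ref{nonreduced}) these pairs
form a set of dimension less than $v-(k+1)\ell$. Thus $K\setminus M$ has
codimension greater than $k\ell$ in $K$, and the map
$H^{2k\ell}(X)=H^{2k\ell}(K)\to H^{2k\ell}(M)$ is injective.
\end{proof}

\section{General multiple point formulas}

\begin{theorem}[Marangell--Rim\'anyi]\label{main}
For $1\leq k\leq6$ and $\ell\geq1$,
\[
R_{A_0^{k+1}}(\ell)=(-1)^k\,k!\,R_{A_k}(\ell-1).
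\]
\end{theorem}

In view of Lemmas \ref{thom} and \ref{residue}, what remains is to
compare $W$ with $C$.

\subsection{The trace}

\begin{lemma}\label{trace}
For $k\leq6$ we have $e(\wt{\OO})\cap[W]=(-1)^k[C]$, where $\OO$ is the
trivial line bundle on $X$.
\end{lemma}

\begin{proof}
The fiber of $\wt\OO$ at $(x,Z)$ consists of the functions $g\in\OO_Z$
with $g(x)=0$. The trace of multiplication by $g$ on $\OO_Z$,
\[
\tau(g)=\sum_{z\in Z}\dim_{\C}(\OO_{Z,z})\cdot g(z),
\]
defines a section $\tau$ of the dual bundle $\wt\OO^\vee$, which has rank
$k$. The values of $g$ at the points $z\neq x$ are arbitrary, so $\tau$
vanishes exactly when $Z$ is concentrated at $x$. By Lemma~\ref{count},
the zero set of $\tau$ on $W$ is the union of $C$ and a set of smaller
dimension. The class $e(\wt\OO^\vee)\cap[W]$ is represented by a cycle of
dimension $\dim W-k=\dim C$ on this zero set \cite[\S14.1]{fulton}, hence
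by a multiple of $C$.

We read off the multiplicity in the chart (\ref{chart}). There
$u,\ldots,u^k$ is a basis of $\wt\OO$, and $\tau(u),\ldots,\tau(u^k)$ are
the first $k$ power sums of the roots of $u^{k+1}+a_1u^k+\ldots+a_ku$. By
Newton's identities they generate the ideal $(a_1,\ldots,a_k)$ of $C$. So
the multiplicity is $1$. Finally, $e(\wt\OO)=(-1)^ke(\wt\OO^\vee)$.
\end{proof}

\begin{example}
For $k=1$ the variety $W$ is the blow-up of $X\times X$ along the
diagonal, $C$ is the exceptional divisor, and $\wt\OO=\OO_W(-C)$.
\end{example}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
Let $E$ have rank $m+\ell-1$. It has the same Chern classes as
$E\oplus\OO$. Applying Lemma~\ref{residue} to $E\oplus\OO$, then
Lemma~\ref{trace}, and then Lemma~\ref{thom} to $E$, we obtain
\begin{align*}
R_{A_0^{k+1}}(\ell)[E-TX]&=k!\int_We(\wt E)\,e(\wt\OO)
=(-1)^kk!\int_Ce(\wt E)\\
&=(-1)^kk!\,R_{A_k}(\ell-1)[E-TX].
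\end{align*}

Both polynomials have degree $d=k\ell$. Take $X=(\mathbb P^d)^d$, with
hyperplane bundles $L_1,\ldots,L_d$ and $\xi_j=c_1(L_j)$, and take
$E=(L_1\oplus\ldots\oplus L_d)^{\oplus d}\oplus\OO^{\oplus(\ell-1)}$.
Then $c(E-TX)=\prod_j(1+\xi_j)^{-1}$. Up to sign, the classes
$c_1,\ldots,c_d$ of $E-TX$ are thus the first $d$ complete symmetric
polynomials in $\xi_1,\ldots,\xi_d$. These polynomials are algebraically
independent, and the $\xi_j$ satisfy no relation of degree $\leq d$ in
$H^*(X)$. Hence a polynomial $R$ of degree $d$ is determined by
$R[E-TX]$, and the theorem follows.
\end{proof}

Substituting the theorem into (\ref{kazarian}) for $k=3$ gives the
general quadruple point formula of \cite{mr} in the form
\[
m_4=f^*n_3-3R_{A_1}(\ell-1)\,f^*n_2+6R_{A_2}(\ell-1)\,f^*n_1
-6R_{A_3}(\ell-1),
\]
where the Thom polynomials are evaluated on $\nu(f)$.

\subsection{More than seven points}
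The bound on $k$ was used only through Lemma~\ref{count}, and that lemma
is sharp. For $k=7$ and $m=4$, the ideals with $h=(4,3)$ form the
Grassmannian of $7$-dimensional spaces of quadrics in four variables,
whose dimension is $21=k(m-1)$. We make no claim about (\ref{goal}) for
$k\geq7$.

\end{document}
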